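\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\PaB}{\mathbf{PaB}}
\newcommand{\PaBe}{\mathbf{PaB}_{e\ell\ell}}
\newcommand{\PaCD}{\mathbf{PaCD}}
\newcommand{\KZ}{\mathrm{KZ}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
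\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the existence of ellipsitomic associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calaque and Gonzalez proved that the ellipsitomic KZB equation attaches an ellipsitomic associator to each point of the upper half-plane. We give a short, self-contained proof of their theorem. It uses a single-valued form of the KZB connection, whose restriction to a diagonal is the connection with fewer points. This property, with Liouville's theorem and a mean value, yields flatness. With one estimate, it also shows that the regularized holonomy is a morphism of operadic modules. No addition formula for theta functions and no presentation of a braid group or module is needed.
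\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld \cite{Dr} obtained the first associator $\Phi_{\KZ}$ from the holonomy of the Knizhnik--Zamolodchikov (KZ) connection. In the language of Bar-Natan \cite{BN} and Fresse \cite{Fr}, an associator is an isomorphism from the completed operad of parenthesized braids to the operad of parenthesized chord diagrams. In genus one the KZ connection gives way to the universal Knizhnik--Zamolodchikov--Bernard (KZB) connection \cite{CEE,LR}, and its holonomy produces Enriquez's elliptic associators \cite{En1}.

Calaque and Gonzalez \cite{CG1,CG} extended the theory to a torus on which $\Gamma=\Z/M\Z\times\Z/N\Z$ acts by translations. They defined \emph{ellipsitomic associators} as equivariant isomorphisms of operadic modules, and their main theorem \cite[Theorem 6.1]{CG} constructs an analytic family of them. The proof follows the pattern of \cite{Dr,CEE}, as does Taniguchi's recent existence proof in higher genus \cite{Ta}. We know of no other proof of their theorem.

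\medskip

Our proof of the same theorem differs from theirs in two ways.
\begin{itemize}
\item[(a)] We prove flatness on the spot. The curvature has no poles, because the connection factorizes along each diagonal. Its lowest term is therefore constant, and this constant vanishes because the basic kernel has mean zero.
\item[(b)] We define the associator on all braids at once, as the constant term of a holonomy depending on one small parameter. The same factorization shows that it respects operadic composition. The defining equations come last, as a corollary.
\end{itemize}
The table shows what is replaced.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{2.6cm}|p{6.2cm}|p{5cm}|}
\hline
step & in \cite{CG1,CG} & here\\ \hline
flatness & functional equation for theta functions, on a non-trivial bundle & Liouville's theorem, on the trivial bundle\\ \hline
base points & asymptotic solutions in several variables, compared between zones & constant term in one variable\\ \hline
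operadic structure & presentations of the elliptic and ellipsitomic modules, via \cite{Bi,En1} & one estimate, valid for all arrows\\ \hline
equations & monodromy of generators, then conversion between two presentations & image of three braid identities\\ \hline
\end{tabular}
\end{center}

Several ingredients are borrowed. The connection is that of \cite{CG1}, put in the real-analytic gauge of Brown and Levin \cite{BL}; see \cite{BMRS} for twisted kernels in one variable. For trivial $\Gamma$ and any genus, Enriquez \cite{En2} already proved flatness through the behaviour of the connection under simplicial maps, together with further results on the Lie algebras involved. D'Hoker and Schlotterer \cite{DS} constructed single-valued flat connections in several variables and proved their flatness directly. Our argument for (a) is in the spirit of these two papers. The regularization in (b) is a form of Deligne's tangential base points \cite{De} and of the limits used by Le and Murakami \cite{LM}; see \cite{DPP} for an operadic treatment in genus zero. Bijectivity is obtained by the usual comparison of associated graded Lie algebras \cite{CEE,En2,CG1}, with the relations read off from tori in the configuration space.

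\subsection*{Description of the paper}
Section \ref{s:back} recalls the definitions and states the result precisely.

\begin{theorem*}[Theorem \ref{main}]
For every $\tau$ in the upper half-plane, $(2\pi\ii,\Phi_{\KZ},A^\Gamma(\tau),B^\Gamma(\tau))$ is an ellipsitomic associator over $\C$, both as an isomorphism of operadic modules and as a solution of the defining equations. It depends holomorphically on $\tau$.
\end{theorem*}

Section \ref{s:conn} constructs the flat connection and Section \ref{s:hol} the morphism of modules. Section \ref{s:iso} shows that this morphism is invertible, and Section \ref{s:rel} derives the equations. From \cite{CG1,CG} we take only definitions. Besides textbook analysis and topology, we quote two facts.
\begin{itemize}
\item The KZ connection is flat, and $(2\pi\ii,\Phi_{\KZ})$ satisfies Drinfeld's associator equations \cite{Dr}.
\item The complex Malcev completion is exact on finitely generated nilpotent groups, and is $-\otimes\C$ on abelian ones. The prounipotent completion of a finitely generated group is the limit of the Malcev completions of its nilpotent quotients. See \cite[Appendix A]{Qu}.
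\end{itemize}

\section{Background material on ellipsitomic associators}\label{s:back}

Fix $M,N\geq1$, and let $\alpha=(\bar1,\bar0)$ and $\beta=(\bar0,\bar1)$ be the generators of $\Gamma$. Paths and arrows are multiplied from left to right, and $(a,b)=aba^{-1}b^{-1}$.

\subsection{Infinitesimal ellipsitomic braids}
Let $I$ be a finite set; in the relations below $i,j,k,l\in I$ are distinct. The Lie algebra $\tk_I$ has generators $t_{ij}=t_{ji}$, with $t_{ij}$ commuting with $t_{kl}$ and with $t_{ik}+t_{jk}$. The Lie algebra $\g_I$, denoted $\bar\tk^\Gamma_{1,I}$ in \cite[\S5.1]{CG}, has generators $x_i,y_i$ and $t_{ij}^\gamma$ ($\gamma\in\Gamma$), and relations
\begin{align}
&t^\gamma_{ij}=t^{-\gamma}_{ji},\qquad [x_i,y_j]=\textstyle\sum_\gamma t_{ij}^\gamma,\qquad [x_i,x_j]=[y_i,y_j]=0,\tag{S}\label{S}\\
&\textstyle\sum_ix_i=\sum_iy_i=0,\tag{C}\label{C}\\
&t_{ij}^\gamma\text{ commutes with }x_k,\ y_k,\ x_i+x_j,\ y_i+y_j,\ t_{kl}^{\gamma'},\ t_{ik}^{\gamma+\gamma'}+t_{jk}^{\gamma'}.\tag{L}\label{L}
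\end{align}
These imply the remaining relation $[x_i,y_i]=-\sum_{j\neq i}\sum_\gamma t_{ij}^\gamma$ of \cite{CG}. We work over $\C$, give degree $1$ to $x_i,y_i$ and degree $2$ to the $t$'s, and denote degree completions by a hat. The group $\Gamma^I/\Gamma$ acts on $\g_I$: it fixes $x_i,y_i$, and $\eta\cdot t_{ij}^\gamma=t_{ij}^{\gamma+\eta_i-\eta_j}$.

Let $k\in I$, let $J$ be a finite set, possibly empty, and put $I'=(I-\{k\})\sqcup J$. The morphism $\g_I\to\g_{I'}$, $a\mapsto a^{k\to J}$, replaces $x_k,y_k,t^\gamma_{kl}$ by $\sum_{j\in J}x_j$, $\sum_{j\in J}y_j$, $\sum_{j\in J}t^\gamma_{jl}$, and keeps the other generators. We map $\tk_J$ to $\g_{I'}$ by $t_{jj'}\mapsto t^0_{jj'}$. By \eqref{L}, \emph{the images of these two morphisms commute}. The same holds for $\tk_I,\tk_J\to\tk_{I'}$. Superscripts such as $a^{1,23}$ or $a^{2,31}$ denote these insertions combined with a relabelling.

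\subsection{Parenthesized ellipsitomic braids}\label{ss:pab}
For $\tau$ in the upper half-plane $\HH$, put $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. Embed $\Gamma$ in $E$ by $(\bar u,\bar v)\mapsto u/M+v\tau/N$, and put $\T=E/\Gamma$. Write $z_{ij}=z_i-z_j$ and
\[
D_{ij}^\gamma=\{z_{ij}=\gamma\}\subset E^I,\qquad \Conf_I=E^I-\textstyle\bigcup D_{ij}^\gamma,\qquad C_I=\Conf_I/E.
\]
The group $\Gamma^I/\Gamma$ acts on $C_I$ by translations.

Let $\Pa(I)$ be the set of parenthesized permutations of $I$, that is, of planar binary rooted trees with set of leaves $I$. The groupoids $\PaB(I)$ and $\PaBe^\Gamma(I)$ are the fundamental groupoids of the compactified reduced configuration space of the plane and of the compactification of $C_I$. Their objects are $\Pa(I)$ and $\Pa(I)\times\Gamma^I/\Gamma$ respectively \cite[\S2.3, \S4.3]{CG}. As these compactifications are manifolds with corners, everything can be described in their interiors, as follows.

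The \emph{chamber} of $p\in\Pa(I)$ is the convex set of real configurations, up to translation, of diameter less than $1/M$ and ordered like the leaves of $p$. The chamber of $(p,\eta)$ is its translate by $\eta$. An arrow is a homotopy class of paths from the chamber of its source to that of its target. The partial composition $f\circ_kg$, with $g$ in $\PaB(J)$, replaces the $k$-th point of $f$ by a small copy of $g$. For $J=\emptyset$ it deletes that point. This makes $\PaB$ an operad and $\PaBe^\Gamma$ a $\PaB$-module. We write $\PaBe$ for the analogous module of the torus $\T$, without labels.

In $\PaB$, the arrow $R:12\to21$ is the clockwise half-turn, $\tilde R=(R^{2,1})^{-1}$ is the counterclockwise one, and $\Phi:(12)3\to1(23)$ stays in the chamber. Consider the strips
\[
S_h=\{s/M+s'\tau/N: 0<s'<1\},\qquad S_v=\{s/M+s'\tau/N:-1<s<0\}\qquad(s,s'\in\mathbb R).
\]
In $\PaBe^\Gamma(2)$, the arrow $A:1_02_0\to1_\alpha2_0$ moves $z_{12}$ from $-\e$ to $1/M-\e$ through $S_h$. The arrow $B:1_02_0\to1_\beta2_0$ moves it from $-\e$ to $\tau/N-\e$ through $S_v$.

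\subsection{Ellipsitomic associators}
The operad $G\PaCD(\C)$ and its module $G\PaCD^\Gamma_{e\ell\ell}(\C)$ have the same objects as $\PaB$ and $\PaBe^\Gamma$. All their sets of arrows are copies of $\exp(\hat\tk_I)$ and of $\exp(\hat\g_I)$ respectively. Arrows compose by multiplication, $a\circ_ka'=a^{k\to J}a'$, and $\Gamma^I/\Gamma$ acts as above. (The arrow $a:(p,\eta)\to(q,\eta')$ is the labelled chord diagram $\eta^{-1}a\eta'\in\exp(\hat\g_I)\rtimes\Gamma^I/\Gamma$ of \cite[\S5.2]{CG}.)

\begin{definition}[{\cite[\S5.4]{CG}}]
An \emph{ellipsitomic associator} over $\C$ consists of an isomorphism of operads $\widehat\PaB(\C)\to G\PaCD(\C)$ and a compatible, equivariant isomorphism of modules $\widehat{\PaB}{}^\Gamma_{e\ell\ell}(\C)\to G\PaCD^\Gamma_{e\ell\ell}(\C)$, both equal to the identity on objects. Here the hats denote prounipotent completion.
\end{definition}

Calaque and Gonzalez also consider the set $\mathrm{Ell}^\Gamma(\C)$ of quadruples $(\mu,\varphi,A_+,A_-)$, where $(\mu,\varphi)$ is a Drinfeld associator and $A_\pm\in\exp(\hat\g_2)$, that satisfy the following equations in $\exp(\hat\g_3)\rtimes\Gamma^3/\Gamma$. With $\underline A_+=A_+\alpha_1$ and $\underline A_-=A_-\beta_1$, where $\gamma_1=(\gamma,0)\in\Gamma^2/\Gamma$,
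\begin{gather}
a_\pm^{1,2,3}\,a_\pm^{2,3,1}\,a_\pm^{3,1,2}=1,\quad\text{where }a_\pm=\varphi^{1,2,3}\,\underline A_\pm^{1,23}\,e^{-\mu(t_{12}^0+t_{13}^0)/2},\tag{tN}\label{tN}\\
e^{\mu t^0_{12}}=\Big(\varphi^{1,2,3}\underline A_+^{1,23}(\varphi^{1,2,3})^{-1},\ e^{-\mu t^0_{12}/2}\varphi^{2,1,3}\underline A_-^{2,13}(\varphi^{2,1,3})^{-1}e^{-\mu t^0_{12}/2}\Big).\tag{tE}\label{tE}
\end{gather}
We prove the theorem in both forms, so the correspondence between the two notions will not be used.

\subsection{The KZB pair and the main theorem}\label{ss:pair}
Recall that $\Phi_{\KZ}=G_0^{-1}G_1$, where $G_0\sim u^{t_{12}}$ at $0$ and $G_1\sim(1-u)^{t_{23}}$ at $1$ are solutions of $G'=\big(\frac{t_{12}}u+\frac{t_{23}}{u-1}\big)G$ on $(0,1)$.

Let $\theta$ be the odd Jacobi theta function with $\theta'(0)=1$. It has simple zeros on $\Lambda$ and no others, and
\[
\theta(z+1)=-\theta(z),\qquad\theta(z+\tau)=-e^{-\pi\ii\tau-2\pi\ii z}\theta(z).
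\]
Put $b(z)=\operatorname{Im}z/\operatorname{Im}\tau$. In $\g_2$ write $x=x_1$, $y=y_2$, $t^\gamma=t_{12}^\gamma$, so that $[x,y]=\sum_\gamma t^\gamma$. The ellipsitomic KZB equation is
\begin{equation}\label{ode}
\Psi'(z)=\Big(y+\sum_{\gamma\in\Gamma}\Big(e^{-2\pi\ii b(\tilde\gamma)\ad x}\frac{\theta(z-\tilde\gamma+\ad x)}{\theta(z-\tilde\gamma)\theta(\ad x)}-\frac1{\ad x}\Big)(t^\gamma)\Big)\Psi(z),
\end{equation}
where $\tilde\gamma=u/M+v\tau/N$ is any lift of $\gamma$. It has a simple pole at $0$, with residue $t^0$. Since $\ad t^0$ raises degrees, the Frobenius method gives a unique solution $\Psi$ on the simply connected domain $S_h\cup S_v$ such that $\Psi(z)=H(z)(-z)^{t^0}$ near $0$, with $H$ holomorphic, $H(0)=1$, and $\log(-z)$ real for $z<0$. Put
\begin{equation}\label{AB}
\begin{aligned}
A^\Gamma(\tau)&=\Psi(z+1/M)^{-1}\,\big(\alpha_1\cdot\Psi(z)\big)&&(z\in S_h),\\
B^\Gamma(\tau)&=\Psi(z+\tau/N)^{-1}\,e^{-2\pi\ii x/N}\,\big(\beta_1\cdot\Psi(z)\big)&&(z\in S_v).
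\end{aligned}
\end{equation}
These do not depend on $z$, as we shall see in \S\ref{ss:values}.

\begin{theorem}\label{main}
For every $\tau\in\HH$ there is an ellipsitomic associator $(Z_0,Z)$ over $\C$ with
\[
Z_0(R)=e^{\pi\ii t_{12}},\qquad Z_0(\Phi)=\Phi_{\KZ},\qquad Z(A)=A^\Gamma(\tau),\qquad Z(B)=B^\Gamma(\tau).
\]
The quadruple $(2\pi\ii,\Phi_{\KZ},A^\Gamma(\tau),B^\Gamma(\tau))$ lies in $\mathrm{Ell}^\Gamma(\C)$ and depends holomorphically on $\tau$.
\end{theorem}

\begin{remark}
We have corrected two misprints of the arXiv version of \cite{CG}. In \eqref{tE}, the factor $(\varphi^{2,1,3})^{-1}$ is the one dictated by \cite[\S4.4]{CG}, while \cite[\S5.4]{CG} prints $\varphi^{3,2,1}$. The strip $S_v$ is the one used in the proof in \cite[\S6.6]{CG}, while \cite[\S6.1]{CG} prints $0<s<1$.
\end{remark}

The remaining sections prove Theorem \ref{main}.

\section{The single-valued ellipsitomic KZB connection}\label{s:conn}

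\subsection{The kernel}
Consider the power series in a variable $x$
\[
K(x,z)=e^{2\pi\ii b(z)x}\,\frac{\theta(z+x)}{\theta(z)\theta(x)}-\frac1x .
\]
Its coefficients are smooth functions of $z\in\C-\Lambda$. Estimates and integrals are meant coefficient by coefficient.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(a)] $K$ is $\Lambda$-periodic in $z$, and $K(-x,-z)=-K(x,z)$.
\item[(b)] Near $z=0$ we have $K=1/z+O(1)$ and $dK=O(|z|^{-2})$.
\item[(c)] $d(K\,dz)=2\pi\ii\,(xK+1)\,db\wedge dz$.
\item[(d)] $K(x,\cdot)$ is integrable on $E$ and has mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate from the definition. Part (b) holds because $\frac{\theta(z+x)}{\theta(z)\theta(x)}-\frac1x-\frac1z$ is holomorphic near $(0,0)$ and $b(z)=O(|z|)$. For (d), apply Stokes' theorem outside a shrinking disc around $0$. By (b) it gives $\int_Ed(K\,dz)=-2\pi\ii$. Since $\int_Edb\wedge dz=-1$, part (c) then gives $x\int_EK\,db\wedge dz=0$.
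\end{proof}

\subsection{The connection form}
On $\Conf_I$ define the $\hat\g_I$-valued forms
\[
\xi=2\pi\ii\sum_ix_i\,db(z_i),\qquad\kappa_0=-\sum_iy_i\,dz_i,\qquad\kappa_{ij}=\sum_\gamma K(\ad x_i,z_{ij}-\gamma)(t_{ij}^\gamma)\,dz_{ij}.
\]
On the elements $(\ad x_i)^r(t_{ij}^\gamma)$ we have
\begin{equation}\label{adx}
\ad x_j=-\ad x_i,\qquad\ad x_l=0\quad(l\neq i,j),
\end{equation}
by \eqref{S} and \eqref{L}. Hence $\kappa_{ij}=\kappa_{ji}$ by Lemma \ref{kernel}(a). Summing over unordered pairs, we put
\[
\kappa=\kappa_0+\sum_{\{i,j\}}\kappa_{ij},\qquad\omega_I=\xi+\kappa,\qquad\omega_I^{\KZ}=\sum_{\{i,j\}}t_{ij}\,d\log z_{ij}.
\]
By \eqref{C}, $\omega_I$ descends to $C_I$. It is natural for bijections of $I$, and $\eta^*\omega_I=\eta\cdot\omega_I$ for $\eta\in\Gamma^I/\Gamma$.

\begin{lemma}[Factorization]\label{fact}
Let $k\in I$ and $I'=(I-\{k\})\sqcup J$.
\begin{enumerate}
\item[(a)] If $J=\emptyset$, then $\omega_I^{k\to J}$ is the pull-back of $\omega_{I'}$ along the map forgetting $z_k$.
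\item[(b)] If $J\neq\emptyset$, let $\Delta\subset E^{I'}$ be the copy of $\Conf_I$ on which $z_j=z_k$ for all $j\in J$. Write $\kappa_{I'}=\kappa'+\kappa''$, with $\kappa''=\sum_{\{j,j'\}\subset J}\kappa_{jj'}$. Then $\xi_{I'}$ and $\kappa'$ are smooth near $\Delta$, and their pull-backs to $\Delta$ are $\xi_I^{k\to J}$ and $\kappa_I^{k\to J}$. When the $z_{jj'}$ are small,
\[
\kappa''=\omega_J^{\KZ}+\sum_{\{j,j'\}\subset J}O(1)\,dz_{jj'}.
\]
\end{enumerate}
The same statements hold for the KZ forms, with $\xi=0$ and $\kappa=\omega^{\KZ}$.
\end{lemma}

\begin{proof}
For $l\notin J$, the forms $\kappa_{lj}$ involve $\ad x_l$ only. On $\Delta$ their sum over $j\in J$ is therefore $\sum_\gamma K(\ad x_l,z_{lk}-\gamma)\big(\sum_jt_{lj}^\gamma\big)dz_{lk}=\kappa_{lk}^{k\to J}$. If $J$ is empty, $\kappa_{lk}^{k\to J}=0$. The other terms match one by one. The formula for $\kappa''$ is Lemma \ref{kernel}(b). The KZ case is read off in the same way.
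\end{proof}

\subsection{Flatness}

\begin{proposition}\label{flat}
We have $d\omega_I=\omega_I\wedge\omega_I$.
\end{proposition}

\begin{proof}
\underline{The lowest term of the curvature is holomorphic.} Clearly $d\xi=\xi\wedge\xi=0$. The formulas for $[x_i,y_j]$ and $[x_i,y_i]$, together with \eqref{adx}, give
\[
[\xi,\kappa_0]=2\pi\ii\sum_{\{i,j\}}\sum_\gamma t_{ij}^\gamma\,db(z_{ij})\wedge dz_{ij},\qquad
[\xi,\kappa_{ij}]=2\pi\ii\,db(z_{ij})\wedge(\ad x_i)(\kappa_{ij}).
\]
By Lemma \ref{kernel}(c), this says that $d\kappa=[\xi,\kappa]$. So $\Theta=\omega_I\wedge\omega_I-d\omega_I$ equals $\kappa\wedge\kappa$. It has type $(2,0)$ and satisfies $d\Theta=[\xi,\Theta]$. Suppose that $\Theta\ne0$, and let $\Theta_r$ be its non-zero component of lowest degree. Since $\xi$ has degree $1$, the form $\Theta_r$ is closed, hence holomorphic on $\Conf_I$.

\step{It has no poles.} Take a point of $D_{ij}^\gamma$ lying on no other divisor. By equivariance we may assume that $\gamma=0$. Put $w=z_{ij}$ and $t=t_{ij}^0$. Lemma \ref{fact}(b) with $J=\{i,j\}$ gives $\kappa=(t/w+O(1))\,dw+\kappa'$, where $\kappa'$ is smooth and its pull-back to $w=0$ commutes with $t$. Thus $dw\wedge[t,\kappa']=O(|w|)$, and
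\[
\Theta=dw\wedge[\,t/w+O(1),\kappa'\,]+\kappa'\wedge\kappa'
\]
is bounded near our point. By the extension theorems of Riemann and Hartogs, $\Theta_r$ extends holomorphically to the compact torus $E^I$. So its coefficients are constant.

\step{It has mean zero.} Expand $\kappa\wedge\kappa$. The terms $\kappa_0\wedge\kappa_0$ and $\kappa_{ij}\wedge\kappa_{ij}$ vanish. The coefficients of $[\kappa_0,\kappa_{ij}]$ have mean zero on $E^I$ by Lemma \ref{kernel}(d). If $\{i,j\}\neq\{k,l\}$, then $(z_{ij},z_{kl}):E^I\to E^2$ is a surjective group morphism, so it preserves Haar measure. By Fubini's theorem the coefficients of $\kappa_{ij}\wedge\kappa_{kl}$ are integrable and have mean zero too. Hence $\Theta_r=0$, a contradiction.
\end{proof}

\section{The regularized holonomy morphism}\label{s:hol}

Every statement of this section can be checked modulo elements of degree greater than some $m$. We fix $m$, and so work in a finite-dimensional quotient of an enveloping algebra. We write the arguments for $\omega_I$. They apply without change to $\omega_I^{\KZ}$.

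\subsection{Constant terms}
For a Lie algebra valued form $\varpi$ on $[0,1]$, put
\[
\Hol(\varpi)=\sum_{r=0}^m(-1)^r\int_{s_1<\dots<s_r}\varpi(s_1)\cdots\varpi(s_r).
\]
If $\varpi$ and $\varpi'$ have $L^1$-norms at most $Q$, where $Q\geq1$, then replacing the factors one at a time gives
\begin{equation}\label{est}
\Hol(\varpi)-\Hol(\varpi')=O\big(Q^m\,\|\varpi-\varpi'\|_{L^1}\big).
\end{equation}
For a path $f$, put $\Hol(f)=\Hol(f^*\omega_I)$. It equals $U(\text{start})\,U(\text{end})^{-1}$ for any invertible solution of $dU=\omega_IU$ along $f$. It is group-like and multiplicative, and it is invariant under homotopy by Proposition \ref{flat}.

A function of $\e\to0^+$ is \emph{negligible} if it is $O(\e^\nu)$ for some $\nu>0$. It is \emph{regularizable} if it is the sum of a polynomial $P(\log\e)$ and a negligible function. The polynomial is then unique, and we put $\Reg=P(0)$. Regularizable functions form an algebra, and $\Reg$ is a morphism of algebras. In particular it preserves group-like elements.

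\subsection{Arcs}
Let $p\in\Pa(I)$. For two leaves $i,j$, let $i\wedge j$ be the vertex where their branches meet. A \emph{$p$-arc} is a family $z(\e)$ in the chamber of $p$ such that
\[
z_j-z_i=\e^{d(i\wedge j)}(1+\text{negligible})\qquad\text{whenever $i$ precedes $j$}.
\]
Here $d$ is any function from the inner vertices to the positive integers that increases strictly away from the root. We put $T=\sum_{\{i,j\}}d(i\wedge j)\,t_{ij}^0$.

Each inner vertex $v$ is $i\wedge j$ for exactly one pair of consecutive leaves, and we call their distance the \emph{gap} $\ell_v$. In general, $z_j-z_i$ is the sum of $\ell_{i\wedge j}$ and of some gaps $\ell_v$ with $v$ farther from the root. The \emph{standard arc} has $\ell_v=\e^{d(v)}$, where $d(v)$ is the depth of $v$ and the root has depth $1$. Arcs for $(p,\eta)$ are the translates of $p$-arcs by $\eta$.

\begin{lemma}\label{arcs}
Let $z(\e)$ and $z'(\e)$ be $p$-arcs, and take holonomies along paths in the chamber.
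\begin{enumerate}
\item[(a)] The holonomy from $z(\e)$ to $z'(\e)$ is regularizable, and its constant term is $1$.
\item[(b)] The holonomy from $z(\e)$ to a fixed point is regularizable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{kernel}(b), on configurations of small diameter we have
\[
\omega_I=\sum t_{ij}^0\,d\log z_{ij}+\sum O(1)\,dz_i.
\]

(a) Use the path with gaps $\ell_v^{1-s}(\ell'_v)^{s}$, $0\le s\le1$. Along it, $\frac d{ds}\log z_{ij}$ is a weighted average of the numbers $\log(\ell'_v/\ell_v)$ over the gaps between $i$ and $j$, with weights proportional to these gaps. All weights except that of $i\wedge j$ are $O(\e)$, uniformly in $s$. So $\omega_I$ pulls back to $\big((T'-T)\log\e+\text{negligible}\big)ds$. By \eqref{est} the holonomy is $\e^{T-T'}$, up to a negligible term.

(b) By (a), we may assume that the arc is standard and that the fixed point is $z(\e_0)$. The holonomy $U(\e)$ then satisfies $dU/d\e=(T/\e+O(1))\,U$. If $\phi$ is regularizable, so is every primitive of $\phi/\e$ or of $O(1)\phi$. The claim follows by induction on the degree.
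\end{proof}

Let $f$ be an arrow of $\PaBe^\Gamma(I)$. Choose arcs for its source and target, and let $f_\e$ be a path representing $f$ that joins their points of parameter $\e$. We define
\[
Z(f)=\Reg\Hol(f_\e)\in\exp(\hat\g_I).
\]
By Lemma \ref{arcs} and equivariance, $Z(f)$ exists and does not depend on the arcs. The map $Z$ is multiplicative, natural for bijections of $I$, and $\Gamma^I/\Gamma$-equivariant. In the same way, $\omega^{\KZ}_I$ gives a map $Z_0$ from $\PaB(I)$ to $\exp(\hat\tk_I)$.

\subsection{Compatibility with partial compositions}

\begin{proposition}\label{operadic}
For arrows $f$ of $\PaBe^\Gamma(I)$ and $g$ of $\PaB(J)$, and for $k\in I$, we have
\[
Z(f\circ_kg)=Z(f)^{k\to J}\,Z_0(g).
\]
The same formula holds for $Z_0$ when $f$ is an arrow of $\PaB(I)$.
\end{proposition}

\begin{proof}
Deleting a point from an arc gives an arc, so the case $J=\emptyset$ follows from Lemma \ref{fact}(a).

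Let $J\neq\emptyset$ and $n=\max(|I|,|J|)$. Choose $f_\e$ in $\Conf_I$ as follows: run along a standard arc from $\e$ to a fixed $\e_0$, then along a fixed smooth path, then along a standard arc from $\e_0$ to $\e$. Choose $g_\e$ in $\C^J$ in the same way. These paths have bounded length and stay in a bounded set. Their distance to the divisors is at least a constant times $\e^n$.

Fix an integer $L>(m+2)n$. Let $h_\e$ be obtained from $f_\e$ by replacing the $k$-th point with the points
\[
z_j=(f_\e)_k+\e^L(g_\e)_j\qquad(j\in J).
\]
For small $\e$ this path represents $f\circ_kg$. Its endpoints describe arcs for the composite trees, with $d$ increased by $L$ on the inserted vertices.

Put $\varpi_1=f_\e^*\omega_I^{k\to J}$ and $\varpi_2=g_\e^*\omega_J^{\KZ}$. By Lemmas \ref{fact}(b) and \ref{kernel}(b), the pull-back of $\xi_{I'}+\kappa'$ along $h_\e$ differs from $\varpi_1$ by $O(\e^{L-2n})$ in $L^1$-norm. As $\omega_J^{\KZ}$ is invariant under scaling, the pull-back of $\kappa''$ differs from $\varpi_2$ by $O(\e^L)$. All these forms have norm $O(\e^{-n})$. So \eqref{est} gives
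\[
\Hol(h_\e)=\Hol(\varpi_1+\varpi_2)+O(\e^{L-(m+2)n}).
\]
Every value of $\varpi_1$ commutes with every value of $\varpi_2$. Hence $\Hol(\varpi_1+\varpi_2)=\Hol(\varpi_1)\Hol(\varpi_2)$, and it remains to apply $\Reg$.
\end{proof}

Thus $Z_0$ is a morphism of operads, and $Z$ is a compatible equivariant morphism of modules. Their targets are prounipotent, so they extend uniquely to the completions.

\subsection{The images of $R$, $\Phi$, $A$ and $B$}\label{ss:values}
Along $R$ we have $\int d\log z_{12}=-\pi\ii$, so $Z_0(R)=e^{\pi\ii t_{12}}$. For $\Phi$, keep $z_{31}=\e$ and let $u=z_{21}/z_{31}$ run from $\e$ to $1-\e$. The holonomy is $G_0(\e)\,\Phi_{\KZ}\,G_1(1-\e)^{-1}$, so $Z_0(\Phi)=\Phi_{\KZ}$.

In arity $2$, with $z=z_{12}$, we have
\[
\omega_2=2\pi\ii\,x\,db+\Big(y+\sum_\gamma K(\ad x,z-\gamma)(t^\gamma)\Big)dz,\qquad
e^{-2\pi\ii b\ad x}(y)=y+\frac{e^{-2\pi\ii b\ad x}-1}{\ad x}\Big(\sum_\gamma t^\gamma\Big).
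\]
These two formulas show that the substitution $U=e^{2\pi\ii b(z)x}\Psi$ turns $dU=\omega_2U$ into \eqref{ode}. The expressions \eqref{AB} are then $U(z+1/M)^{-1}(\alpha_1\cdot U(z))$ and $U(z+\tau/N)^{-1}(\beta_1\cdot U(z))$. By equivariance of $\omega_2$, each is a ratio of two solutions of the same equation, hence constant. Letting $z$ tend to $-\e$, we get
\[
\Hol(A_\e)=\Psi(-\e)\,A^\Gamma(\tau)\,\big(\alpha_1\cdot\Psi(-\e)\big)^{-1},\qquad
\Hol(B_\e)=\Psi(-\e)\,B^\Gamma(\tau)\,\big(\beta_1\cdot\Psi(-\e)\big)^{-1}.
\]
Since $\Reg\Psi(-\e)=1$, we obtain $Z(A)=A^\Gamma(\tau)$ and $Z(B)=B^\Gamma(\tau)$.

Finally, the coefficient of \eqref{ode} is holomorphic in $(z,\tau)$, because $b(\tilde\gamma)=v/N$ is constant. Its residue at $z=0$ does not depend on $\tau$. Hence $H$ and $\Psi$ are holomorphic in $(z,\tau)$, and by \eqref{AB} the pair $(A^\Gamma(\tau),B^\Gamma(\tau))$ is holomorphic in $\tau$.

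\section{The isomorphism property}\label{s:iso}

\begin{proposition}\label{iso}
The morphisms $Z_0$ and $Z$ induce isomorphisms on prounipotent completions.
\end{proposition}

\begin{proof}
The groupoids are connected, so it suffices to treat one automorphism group $\Pi=\pi_1(C_I)$ in each arity. On $\Pi$, the map $Z$ is conjugate to the ordinary holonomy.

\step{A filtration of $\Pi$.} Put $W_1=\Pi$. Let $W_2$ be the kernel of the surjection $\Pi\to\pi_1(E^I/E)=\Lambda^I/\Lambda$; it is normally generated by the meridians of the divisors. For $r\geq3$, let $W_r$ be generated by the subgroups $(W_s,W_{r-s})$, $0<s<r$. By induction, $W_r$ lies between the $r$-th and the $\lceil r/2\rceil$-th terms of the lower central series.

The commutator makes $\h=\bigoplus_r(W_r/W_{r+1})\otimes\C$ a graded Lie algebra, on which conjugation acts trivially. Let $u_i,v_i\in\h_1$ be the classes of loops moving $z_i$ by $1$ and by $\tau$. Let $c_{ij}^\gamma\in\h_2$ be the class of a clockwise meridian of the connected divisor $D_{ij}^\gamma$. These elements generate $\h$. If a loop bounds a disc in $E^I$ transverse to the divisors, its class in $\h_2$ is the signed sum of the $c$'s at the intersection points.

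\step{The elements $u_i,v_i,c_{ij}^\gamma$ satisfy the relations of $x_i,y_i,t_{ij}^\gamma$.} Relation \eqref{C} and the equality $c_{ij}^\gamma=c_{ji}^{-\gamma}$ are clear.

For the rest of \eqref{S}, let $z_i$ and $z_j$ run over closed geodesics of direction $1$ or $\tau$, the other points being fixed in general position. If the directions agree, the resulting torus can be chosen to miss all divisors, so $[u_i,u_j]=[v_i,v_j]=0$. If $z_i$ has direction $1$ and $z_j$ has direction $\tau$, then $z_{ij}$ runs clockwise around a period parallelogram along the commutator. This parallelogram contains each $\gamma$ once, so $[u_i,v_j]=\sum_\gamma c_{ij}^\gamma$.

For \eqref{L}, take a loop in $D_{ij}^\gamma$ that avoids the other divisors. Adding $w$ to $z_i$, with $w$ on a small circle around $0$, gives a torus in $\Conf_I$. Hence $c_{ij}^\gamma$ commutes with the class of the loop pushed off the divisor. Moving $z_k$, or moving $z_i$ and $z_j$ together, gives the classes $u_k,v_k,u_i+u_j,v_i+v_j$. A meridian of $D_{kl}^{\gamma'}$ gives $c_{kl}^{\gamma'}$. A meridian of $D_{jk}^{\gamma'}$, once pushed off, bounds a disc meeting $D_{jk}^{\gamma'}$ and $D_{ik}^{\gamma+\gamma'}$ once each. It therefore gives $c_{ik}^{\gamma+\gamma'}+c_{jk}^{\gamma'}$.

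We obtain a surjective morphism of graded Lie algebras $\sigma:\g_I\to\h$.

\step{Conclusion.} The holonomy of a shrinking clockwise meridian of $D_{ij}^\gamma$ tends to $e^{2\pi\ii t_{ij}^\gamma}$. So $Z$ maps $W_r$ into $\exp(\hat\g_{I,\geq r})$, and it induces $\gr Z:\h\to\g_I$. The degree $1$ part of a holonomy is $-\int(\xi+\kappa_0)$. Therefore $\gr Z\circ\sigma$ is given by
\[
x_i\mapsto y_i,\qquad y_i\mapsto\tau y_i-2\pi\ii\,x_i,\qquad t_{ij}^\gamma\mapsto2\pi\ii\,t_{ij}^\gamma.
\]
This endomorphism of $\g_I$ is surjective, hence bijective in each degree. So $\sigma$ is bijective, and so is $\gr Z$. By exactness and induction on $r$, the map $Z$ identifies the Malcev completion of $\Pi/W_{r+1}$ with $\exp(\g_I/\g_{I,>r})$. Passing to the limit proves the claim for $Z$.

For $Z_0$, replace $E^I$ by $\C^I$. Then $W_2=\Pi$, there are no classes $u_i,v_i$, and the same argument applies.
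\end{proof}

Hence $(Z_0,Z)$ is an ellipsitomic associator.

\section{Algebraic relations for the KZB pair}\label{s:rel}

It remains to prove \eqref{tN} and \eqref{tE}. They come from three known identities in $\PaBe(3)$ (see \cite{En1} and \cite[\S3.3]{CG}), which we check for completeness. We keep the names $A,B$ for the projections of these arrows to $\PaBe(2)$.

\begin{lemma}\label{braids}
In $\PaBe(3)$, the automorphisms of $(12)3$ satisfy, for $V=A$ and for $V=B$,
\begin{gather*}
\Phi^{1,2,3}V^{1,23}\tilde R^{1,23}\;\Phi^{2,3,1}V^{2,31}\tilde R^{2,31}\;\Phi^{3,1,2}V^{3,12}\tilde R^{3,12}=1,\\
R^{1,2}R^{2,1}=\big(\Phi^{1,2,3}A^{1,23}(\Phi^{1,2,3})^{-1},\ \tilde R^{1,2}\Phi^{2,1,3}B^{2,13}(\Phi^{2,1,3})^{-1}\tilde R^{2,1}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Coverings are injective on fundamental groups, so we may work with unordered configurations in $\T$, modulo translations. Write $z_i=s_i/M+s_i'\tau/N$. As base point we use the convex set
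\[
s_1<s_2<s_3<s_1+1,\qquad s'_1\geq s'_2\geq s'_3>s'_1-1,
\]
which contains the chamber. Starting from its interior, let $X_i$ and $Y_i$ be the loops increasing $s_i$ and $s'_i$ by $1$. Let $\rho_i$ be the counterclockwise half-turn of the points in positions $i$ and $i+1$. The arrows $\Phi$ become trivial, and $A^{1,23},B^{1,23},\tilde R^{1,2},\tilde R^{1,23}$ become $X_1,Y_1,\rho_1,\rho_1\rho_2$. Besides $\rho_1\rho_2\rho_1=\rho_2\rho_1\rho_2$, we have the following relations.
\begin{enumerate}
\item $X_1$ commutes with $\rho_2$, as their supports are disjoint.
\item $X_1X_2X_3=1$, as this loop is a global translation.
\item $X_{i+1}=\rho_iX_i\rho_i$. Both sides take place in an annulus containing only $z_i$ and $z_{i+1}$. Viewing it as an infinite cylinder, we use the coordinates $z_i$ and $z_{i+1}-z_i$. On both sides the loop of $z_i$ is contractible. On the left, the difference moves parallel to a row of lattice points. On the right, it crosses that row between two consecutive lattice points and then crosses back between the same two. These paths are homotopic.
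\item $(X_1,Y_2)=\rho_1^{-2}$. The square swept out by the two motions meets the diagonals only once, at $z_1=z_2$, which is reached by a straight path. Along its boundary $z_{12}$ turns clockwise around $0$.
\end{enumerate}
Relations (1)--(3) hold for the $Y_i$ as well, for the same reasons. Now
\[
(X_1\rho_1\rho_2)^3=X_1\rho_1X_1\,(\rho_2\rho_1\rho_2)\,X_1\rho_1\rho_2=X_1\,(\rho_1X_1\rho_1)\,(\rho_2\rho_1X_1\rho_1\rho_2)=X_1X_2X_3=1,
\]
and likewise for $Y_1$. Finally $(X_1,\rho_1Y_1\rho_1)=(X_1,Y_2)=\rho_1^{-2}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
An arrow $f$ of $\PaBe(I)$ has a unique lift $\tilde f$ to $\PaBe^\Gamma(I)$ whose source has label $0$. Let $\eta(f)$ be the label of its target, and put
\[
\underline Z(f)=Z(\tilde f)\,\eta(f)\in\exp(\hat\g_I)\rtimes\Gamma^I/\Gamma.
\]
The lift of $ff'$ is $\tilde f$ followed by $\eta(f)\cdot\tilde f'$. Since $Z$ is equivariant, $\underline Z$ is multiplicative. By Proposition \ref{operadic} it commutes with insertions. The same proposition, applied to the identity in arity $1$, shows that it agrees with $Z_0$ on arrows coming from $\PaB$. By \S\ref{ss:values}, it sends $R,\Phi,A,B$ to
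\[
e^{\pi\ii t_{12}^0},\qquad\Phi_{\KZ},\qquad A^\Gamma(\tau)\alpha_1,\qquad B^\Gamma(\tau)\beta_1.
\]
Applying $\underline Z$ to Lemma \ref{braids} gives \eqref{tN} and \eqref{tE} for $(2\pi\ii,\Phi_{\KZ},A^\Gamma(\tau),B^\Gamma(\tau))$. The other assertions were proved in Sections \ref{s:hol} and \ref{s:iso}.
\end{proof}

\end{document}
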